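\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bh}{\mathbf h}
\newcommand{\uv}[1]{\hat{\mathbf #1}}
\newcommand{\Br}{\mathrm{Br}}

\title{A spin-correlation test of the Majorana nature of heavy neutrinos at future lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Identifying a heavy neutrino $N$ as a Majorana particle requires evidence of lepton-number violation. We construct a test for it from the full spin correlation in $e^+e^-\to Z\to\nu N$ with a displaced $N$ decay. The test needs no charge measurement and also covers decays with a missing neutrino. At tree level and without background, we prove a finite-sample bound on its significance. For $m_N=10$--$50$ GeV, a median $5\sigma$ result needs at most about 190--340 decays, or 120--220 with charm and tau identification. This is about six and ten times fewer than with the muon momentum spectrum, the strongest spin observable used so far. With $6\times10^{12}$ $Z$ bosons we estimate a $5\sigma$ reach of $S_{\mu\mu}\simeq(3\text{--}5)\times10^{-10}$ at 20--30 GeV, about four orders of magnitude below the best projected reach of the like-sign dimuon search at 250 GeV. We also prove that, with unpolarized beams, no analysis of the event momenta can reach a median $5\sigma$ with 20 or fewer decays.}

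\keywords{Majorana Neutrino, Lepton Number Violation, Spin Correlations, CEPC, FCC-ee}

\begin{document}
\maketitle

\section{Introduction}

Neutrino oscillations require masses that the Standard Model does not provide. The type-I seesaw mechanism \cite{seesaw} supplies them through singlet fermions whose mass terms break lepton number. Finding a heavy neutrino $N$ would be the first step in testing this mechanism. The second would be to show that its production and decay involve lepton-number violation (LNV).

At an electron-positron collider the direct signal is $e^+e^-\to N\ell^\pm W^\mp\to\ell^\pm\ell^\pm+4j$ \cite{Banerjee}. Zhang and Zhang \cite{ZZ} studied the dimuon channel at the CEPC, with 5 ab$^{-1}$ at 250 GeV. They found a $5\sigma$ reach of $7\times10^{-6}$ in the mixing parameter $S_{\mu\mu}$ for $m_N=30$--$50$ GeV. Larger like-sign rates have been obtained in models with additional production mechanisms \cite{Bharadwaj}.

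A $Z$-pole run yields far more heavy neutrinos through $Z\to\nu N$. The light neutrino escapes, so LNV must be inferred from distributions. One indicator is the forward-backward asymmetry \cite{Petcov,BGK}, recently applied to complete seesaw models by Okawa and Petcov \cite{OP}. Blondel, de Gouv\^ea and Kayser \cite{BGK} also showed that the polarization of $N$ affects the charged-lepton spectrum. Antusch, Hajer and Oliveira \cite{AHO} compared the asymmetry with the muon opening angle and momentum in $N\to\mu jj$. They found the last two stronger and based their analysis on the momentum. We know of no stronger spin observable in use for this process.\footnote{A further study by these authors is announced in Ref.~\cite{AHO26}. We have not been able to compare with it.} Drewes \cite{Drewes} proposed comparing the lifetime with the event rate. That comparison counts heavy states and does not by itself test LNV.

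In this paper we replace the one-dimensional distributions by the full likelihood. The spin analyzers are borrowed from top physics. The down-type fermion has unit analyzing power \cite{JK}, and Tweedie \cite{Tweedie,Dong} found the best substitute when jet flavors are unknown. The top analogy has been applied to heavy neutrinos from $W'$ decay \cite{Wprime}. Reducing a polarized decay to one optimal variable is standard in tau physics \cite{Davier}, and the sensitivity of neutral-current decays to the Majorana nature is discussed in Refs.~\cite{BdGK,dGFKK}. Our contributions are the resulting test at the $Z$ pole, a closed-form guarantee of its significance, and a limit on what any such test can achieve. All numbers are evaluated from the formulas below, without simulation.

\section{Models and Mixing Parameters}

As in Ref.~\cite{ZZ}, the mass and mixing are free parameters. We take mixing with the muon flavor only, so that
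\begin{equation}
S_{\mu\mu}\equiv\frac{|V_{\mu N}|^4}{\sum_\ell|V_{\ell N}|^2}=|V_{\mu N}|^2 .
\end{equation}
We assume throughout that production and decay are governed by
\begin{equation}\label{lag}
\mathcal L=-\frac{g}{\sqrt2}V^*_{\mu N}W^+_\alpha\,\overline N\gamma^\alpha P_L\mu
-\frac{g}{2\cos\theta_W}V^*_{\mu N}Z_\alpha\,\overline N\gamma^\alpha P_L\nu_\mu+{\rm h.c.}
\end{equation}
We work at tree level, treat all other fermions as massless, and define $r=m_N^2/M_Z^2$ and $y=m_N^2/M_W^2$. Our inputs are $M_Z=91.19$ GeV, $M_W=80.37$ GeV and $\sin^2\theta_W=0.231$.

Let $L=+1$ label production together with $\bar\nu$, and $L=-1$ production together with $\nu$. Let $L'=\pm1$ be the lepton number of the decay products. We write
\begin{equation}\label{eta}
{\rm Prob}(L'|L)=\tfrac12(1+\eta LL').
\end{equation}
A Dirac neutrino has $\eta=1$ and a Majorana neutrino has $\eta=0$. A coherent pseudo-Dirac pair has $\eta=\cos(\Delta m\,\tau)$ at proper time $\tau$, which averages to zero for $\Delta m\gg\Gamma_N$ \cite{AHO}. Establishing LNV means rejecting $\eta=1$. We compute the sensitivity when the true value is $\eta=0$.

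The production rate does not depend on $\eta$. For an invisible $Z$ branching ratio of 20\% it is \cite{BGK}
\begin{equation}\label{brz}
\Br(Z\to\nu N)=\tfrac{2}{15}\,S_{\mu\mu}(1-r)^2(1+r/2).
\end{equation}
In the contact limit the standard three-body widths \cite{Bondarenko} are in the ratios
\begin{equation}
\mu jj:\nu jj:\mu e\nu:\mu\tau\nu:\nu\ell\ell:3\nu=6:2.52:1:1:0.84:1 .
\end{equation}
The first four branching ratios are thus $0.485$, $0.204$, $0.081$ and $0.081$. For a single Majorana state we use
\begin{equation}\label{width}
\Gamma_N\simeq12.36\,F(y)\frac{G_F^2m_N^5S_{\mu\mu}}{96\pi^3},\qquad
F(y)=2\int_0^1\!dz\,\frac{(1-z)^2(1+2z)}{(1-yz)^2}=\sum_{k\ge0}\frac{12\,y^k}{(k+3)(k+4)} .
\end{equation}
This assigns the $W$ propagator factor to every mode. The $Z$ factor $F(r)$ differs from it by less than 8\% for $m_N\le50$ GeV.

\section{Collider Signatures}

The signal is a single displaced vertex from $e^-(k_1)e^+(k_2)\to\nu N$. The mass $m_N$ is measured in the $\mu jj$ events. It fixes the speed of $N$, and the vertex position fixes its direction. The $N$ rest frame is therefore known even when the decay contains a neutrino. All three-vectors below refer to this frame.

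We begin with production. In a left-handed current, a fermion with spin vector $s$ enters the squared amplitude through $p_N-m_Ns$, and an antifermion through $p_N+m_Ns$. For $L=+1$ this gives
\begin{equation}
|\mathcal M|^2\propto(1+A)\,(k_1\!\cdot p_\nu)\,k_2\!\cdot(p_N-m_Ns)+(1-A)\,(k_2\!\cdot p_\nu)\,k_1\!\cdot(p_N-m_Ns).
\end{equation}
Here $A=(g_L^2-g_R^2)/(g_L^2+g_R^2)\simeq0.15$ for unpolarized beams, with $g_{L,R}$ the electron couplings to the $Z$. For $L=-1$ one exchanges $k_1\leftrightarrow k_2$ and reverses $s$.

Let $c$ be the cosine of the laboratory angle between $N$ and the electron, and define
\begin{equation}
\Sigma=1+r+(1-r)c^2,\qquad a=2c/\Sigma .
\end{equation}
The products $(k_1\cdot p_\nu)(k_2\cdot p_N)$ and $(k_2\cdot p_\nu)(k_1\cdot p_N)$ are proportional to $(1\pm c)[1+r\pm(1-r)c]=\Sigma(1\pm a)$. For a massless momentum $k$ we have $k\cdot(p_N-m_Ns)=(k\cdot p_N)(1+\uv k\cdot\uv s)$. Relative to the normalized measure $3\Sigma\,dc/[4(2+r)]$, the production density matrix is therefore
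\begin{equation}\label{rho}
\rho_L=\tfrac12\left[1+LAa+(L\bP+A\bQ)\cdot\boldsymbol\sigma\right],
\end{equation}
where
\begin{equation}\label{PQ}
\bP=\frac{1+a}{2}\uv k_2+\frac{1-a}{2}\uv k_1,\qquad
\bQ=\frac{1+a}{2}\uv k_2-\frac{1-a}{2}\uv k_1 .
\end{equation}
The trace reproduces the angular distributions of Ref.~\cite{BGK}. We note for later use that $\bP\cdot\bQ=a$ and $|\bQ|\le1$.

The angle between the beams satisfies $1-\uv k_1\cdot\uv k_2=8r/[(1+r)^2-(1-r)^2c^2]$. Hence
\begin{equation}
1-P^2=\tfrac12(1-a^2)(1-\uv k_1\cdot\uv k_2)=4r(1-c^2)/\Sigma^2 .
\end{equation}
Using $\int_{-1}^1dc/\Sigma=\chi\equiv\arccos r/\sqrt{1-r^2}$, we obtain
\begin{equation}\label{P2}
\av{P^2}=1-\frac{6r(\chi-1)}{(2+r)(1-r)},\qquad
\av{a^2}=\frac{6-3(1+r)\chi}{(2+r)(1-r)} .
\end{equation}

We next consider the decay. Any decay configuration is described by a matrix proportional to $1+L'\,\bh\cdot\boldsymbol\sigma$ with $|\bh|\le1$. Write $x_i=2E_i/m_N$ and $w_i=x_i(1-x_i)$. For $N\to\mu^-f\bar f'$, with $z=m^2_{f\bar f'}/m_N^2$,
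\begin{equation}
|\mathcal M|^2\propto\frac{(p_\mu\cdot p_f)\;p_{\bar f'}\cdot(p_N-m_Ns)}{(1-yz)^2}
\propto\frac{w_{\bar f'}\,(1+\uv s\cdot\uv p_{\bar f'})}{(1-yz)^2}.
\end{equation}
The conjugate mode has the opposite sign of $\uv s$. If the down-type member of the pair is identified, $\bh$ is its direction and $h^2=1$. We call such a decay \emph{tagged}. Examples are the electron in $\mu e\nu$, the tau in $\mu\tau\nu$, and the partner of a charm jet in $\mu jj$. No energy measurement is needed, because the boosted direction of a massless particle is independent of its energy.

For two unidentified jets we add the two assignments and obtain Tweedie's vector,
\begin{equation}\label{h}
\bh=\frac{w_1\uv p_1+w_2\uv p_2}{w_1+w_2}.
\end{equation}
The same vector describes $N\to\nu q\bar q$. There the left-handed quark coupling gives $w_{\bar q}(1+\uv s\cdot\uv p_{\bar q})$ and the right-handed one gives $w_q(1+\uv s\cdot\uv p_q)$, so the couplings factor out of the symmetrized sum.

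To average $h^2$, put $1-x_{1,2}=(1-z)(1\pm\zeta)/2$ with $-1\le\zeta\le1$, and $\Delta=1+z-(1-z)\zeta^2$. Then $w_1+w_2=(1-z)\Delta/2$ and $1-\uv p_1\cdot\uv p_2=2z/(x_1x_2)$, so that
\begin{equation}
\frac{d\Gamma}{\Gamma}=\frac{3(1-z)^2\Delta}{2F(y)(1-yz)^2}\,dz\,d\zeta,\qquad
1-h^2=\frac{4z(1-\zeta^2)}{\Delta^2}.
\end{equation}
We integrate over $\zeta$, expand the propagator and substitute $z={\rm sech}\,t$:
\begin{align}
1-\av{h^2}&=\frac{12}{F(y)}\int_0^1dz\,\frac{z(1-z)}{(1-yz)^2}\left[1-\frac{z\,{\rm arsech}\,z}{\sqrt{1-z^2}}\right]\notag\\
&=\frac{12}{F(y)}\sum_{k\ge0}(k+1)y^k\left[\frac1{(k+2)(k+3)}-J_{k+3}+J_{k+4}\right].\label{h2}
\end{align}
Here $J_n=\int_0^\infty t\,{\rm sech}^nt\,dt$. One has $J_1=2K$, where $K$ is Catalan's constant, and $J_2=\ln2$. Two integrations by parts give $J_{n+2}=(n^2J_n-1)/[n(n+1)]$. In the contact limit,
\begin{equation}
\av{h^2}=12K-8\ln2-5=0.446 .
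\end{equation}
The squared analyzing power of the muon direction is only $1/9$. For $\nu jj$ one replaces $y$ by $r$. This slightly increases $\av{h^2}$ in our mass range, so we use the $W$ value for both modes.

We now join production and decay. Different values of $L$ do not interfere, because the light neutrino has opposite helicities. Summing ${\rm Tr}[\rho_L(1+L'\bh\cdot\boldsymbol\sigma)]$ over $L$ with the weights (\ref{eta}) gives
\begin{equation}\label{master}
f_\eta=1+L'A\,\bQ\cdot\bh+\eta\,(\bP\cdot\bh+L'Aa).
\end{equation}
This is the event density relative to a reference distribution in which $c$ follows the measure above, $L'$ is a fair sign, and the decay is unpolarized. Brackets $\av{\cdots}$ denote averages in that distribution. If $L'$ is not recorded, every term containing $A$ cancels:
\begin{equation}\label{blind}
f_\eta=1+\eta\,\omega,\qquad\omega=\bP\cdot\bh .
\end{equation}
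Thus $\omega$ carries all the information on $\eta$ in the charge-blind momenta. It is independent of the $Z$ couplings to electrons and quarks. Equation~(\ref{blind}) holds at each proper time, so it also applies to searches for pseudo-Dirac oscillations.

\subsection{Statistical Analysis at the $Z$ Pole}

Suppose that $n_i$ events are recorded in channel $i$. We condition on these counts, so the test uses neither the absolute rate nor the lifetime. Define
\begin{equation}
T=\sum_{{\rm events}\ j}{\rm artanh}\,\omega_j .
\end{equation}
Small values of $T$ are evidence for LNV. For $\eta=0$ the direction of $\bh$ is isotropic, so $T$ is symmetric about zero. The median $p$-value is then exactly $p_{\rm med}={\rm Prob}_{\eta=1}(T\le0)$. Since $\prod_j(1+\omega_j)=e^T\prod_j(1-\omega_j^2)^{1/2}$,
\begin{equation}
p_{\rm med}=\Big\langle\Theta(-T)\,e^T\prod_j\sqrt{1-\omega_j^2}\Big\rangle
\le\frac12\prod_j\Big\langle\sqrt{1-\omega_j^2}\Big\rangle .
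\end{equation}
The last step uses $e^T\le1$ and the symmetry that reverses all $\omega_j$. This is a Bhattacharyya bound \cite{Kailath}.

Write $\omega=|\bP||\bh|\xi$. In the reference distribution the three factors are independent, and $\xi$ is uniform on $[-1,1]$. The function
\begin{equation}
B(u)=\int_0^1d\xi\sqrt{1-u\xi^2}=\frac12\left[\sqrt{1-u}+\frac{\arcsin\sqrt u}{\sqrt u}\right]
\end{equation}
is concave because its integrand is. Jensen's inequality then gives our main result,
\begin{equation}\label{main}
p_{\rm med}\le\frac12\exp\Big(-\sum_in_ib_i\Big),\qquad
b_i=-\ln B\big(\av{P^2}\av{h^2}_i\big).
\end{equation}
It holds for every sample size. A median significance of $5\sigma$, corresponding to $p_5=2.87\times10^{-7}$, is guaranteed once
\begin{equation}\label{five}
\sum_in_ib_i\ge-\ln(2p_5)\simeq14.37 .
\end{equation}
By the Neyman--Pearson lemma, the likelihood-ratio test built from Eq.~(\ref{master}) does at least as well.

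We next bound what any analysis of the momenta can achieve. Let $D=\av{f_0\ln(f_0/f_1)}$ be the relative entropy per decay. It cannot increase when information is discarded or noise is added \cite{CT}. We may therefore assume that $L'$ is known. We may also assume $|\bh|=1$, since a shorter analyzer is obtained by reversing a unit one with probability $(1-|\bh|)/2$. These assumptions cover every decay mode.

At fixed $c$ and $L'$, set $\alpha=L'Aa$, $\mathbf q=L'A\bQ$ and $\mathbf v=(\bP+\mathbf q)/(1+\alpha)$. Then
\begin{equation}
f_0=1+\mathbf q\cdot\uv h,\qquad f_1=(1+\alpha)(1+\mathbf v\cdot\uv h),\qquad
\mathbf q\cdot\mathbf v=\frac{\alpha+q^2}{1+\alpha}\ge\beta\equiv\frac{\alpha}{1+\alpha}.
\end{equation}
Positivity of $\rho_L$ gives $v\le1$. Averaging over $\uv h$ and using $\ln f_0\le f_0-1$, we find $\av{f_0\ln f_0}\le q^2/3\le A^2/3$. Expanding the other logarithm gives
\begin{equation}
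-\av{f_0\ln(1+\mathbf v\cdot\uv h)}=\sum_{k\ge1}\frac{v^{2k}}{2k(2k+1)}
-\mathbf q\cdot\mathbf v\sum_{k\ge0}\frac{v^{2k}}{(2k+1)(2k+3)}\le1-\ln2-\frac\beta2 .
\end{equation}
For the inequality, first replace $\mathbf q\cdot\mathbf v$ by $\beta$. Since $\beta<1$, every $v^{2k}$ with $k\ge1$ then has a positive coefficient, and the maximum is at $v=1$. Finally, the average of $-\ln(1+\alpha)-\beta/2$ over $L'$ is
\begin{equation}
-\frac12\ln(1-\alpha^2)+\frac{\alpha^2}{2(1-\alpha^2)}\le\frac{A^2}{1-A^2}.
\end{equation}
For unpolarized beams and any mass we conclude that
\begin{equation}\label{ceiling}
D\le1-\ln2+\frac{A^2}{3}+\frac{A^2}{1-A^2}<0.34 .
\end{equation}

A test on $n$ decays reduces them to one binary decision. If it has size at most $p_5$ and power at least $1/2$, the same monotonicity requires
\begin{equation}\label{floor}
nD\ge-\tfrac12\ln[4p_5(1-p_5)]=6.84,\qquad\text{so that}\qquad n>20 .
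\end{equation}
This also holds for a Poisson sample of mean $n$, whose relative entropy is again $nD$. Now suppose the two hypotheses have equal rates and lifetimes, as they do for a pseudo-Dirac pair and its Dirac limit. By Eq.~(\ref{brz}), no analysis of $Z\to\nu N$ in $6\times10^{12}$ $Z$ decays can then give a median $5\sigma$ for LNV below $S_{\mu\mu}=2.5\times10^{-11}$.

\subsection{Phenomenological Analysis at the FCC-ee and CEPC}

Let $n$ be the number of $N$ decays in the fiducial volume, summed over all modes and multiplied by the efficiency. We insert the expected counts $n_i=n\,\Br_i$ in Eq.~(\ref{five}) for three analyses.
\begin{itemize}
\item[I.] Only $\mu jj$ is used, without flavor information. This is the channel of Ref.~\cite{AHO}.
\item[II.] The modes $\nu jj$ and $\mu e\nu$ are added. The untagged and tagged fractions are $0.689$ and $0.081$.
\item[III.] In addition, the charm jet is correctly identified in 80\% of the $\mu jj$ decays that contain one. The mode $\mu\tau\nu$ is also used unless the tau decays to a muon, with the tau direction taken from its visible products. The fractions become $0.495$ and $0.342$. This case is idealized.
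\end{itemize}

For the earlier observables we use the same $\mu jj$ sample and the standard asymptotic median significance \cite{Cowan}, $Z^2\simeq2n_{\mu jj}D$. Five standard deviations then require $n\simeq12.5/(0.485\,D)$. The comparison favors these observables slightly, since our own numbers come from the stricter condition (\ref{five}).

Keeping only $c$ and the muon charge in Eq.~(\ref{master}) leaves $1+\eta L'Aa$. The best forward-backward analysis thus has $D\simeq A^2\av{a^2}/2$. The estimate of about $10^2$ events in Ref.~\cite{Drewes} corresponds to resolving this asymmetry at roughly one standard deviation.

For the muon observables we use the contact limit. Let $x=x_\mu$, and let $c_\mu$ be the rest-frame cosine between the muon and the flight direction of $N$. Their density has the Michel form \cite{BGK},
\begin{equation}
x^2\left[3-2x+\eta P_\parallel(2x-1)c_\mu\right],\qquad P_\parallel=\frac{2-r}{2+r}.
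\end{equation}
The opening angle therefore follows $(1+\eta P_\parallel c_\mu/3)/2$, which gives $D=\sum_{k\ge1}(P_\parallel/3)^{2k}/[2k(2k+1)]$. The scaled laboratory momentum is $X=2|\mathbf p_\mu|_{\rm lab}/M_Z=x[1+r+(1-r)c_\mu]/2$, with density
\begin{equation}
g_\eta(X)=\frac{2}{1-r}\int_X^{\min(1,X/r)}\!dx\left[x(3-2x)+\eta P_\parallel(2x-1)\frac{2X-(1+r)x}{1-r}\right].
\end{equation}
This is a cubic polynomial on each side of $X=r$. Simpson's rule for $\int g_0\ln(g_0/g_1)\,dX$ gives $D\simeq0.0210$, $0.0200$, $0.0182$, $0.0156$ and $0.0124$ at $m_N=10$, 20, 30, 40 and 50 GeV.

\begin{table}[tb]
\centering
\begin{tabular}{l|ccccc}
\hline
$m_N$ [GeV] & 10 & 20 & 30 & 40 & 50\\
\hline
$\av{P^2}$ & 0.980 & 0.922 & 0.837 & 0.737 & 0.634\\
$\av{h^2}$, untagged & 0.445 & 0.442 & 0.437 & 0.429 & 0.418\\
$b$, untagged & 0.0817 & 0.0757 & 0.0671 & 0.0572 & 0.0472\\
$b$, tagged & 0.233 & 0.211 & 0.183 & 0.154 & 0.127\\
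\hline
$n$, forward-backward & 3600 & 3700 & 3800 & 4100 & 4400\\
$n$, opening angle & 1380 & 1490 & 1680 & 2000 & 2500\\
$n$, muon momentum & 1230 & 1290 & 1420 & 1650 & 2080\\
\hline
$n$, analysis I & 363 & 392 & 442 & 519 & 628\\
$n$, analysis II & 192 & 208 & 236 & 278 & 336\\
$n$, analysis III & 120 & 132 & 151 & 178 & 216\\
\hline
\end{tabular}
\caption{Number of decays for a median $5\sigma$ observation of LNV. The middle block gives our asymptotic estimates for the earlier observables. The last block gives sufficient numbers from Eq.~(\ref{five}).}
\label{tab1}
\end{table}

Table~\ref{tab1} collects the results. Relative to the muon momentum, the required sample shrinks by a factor of 3.2--3.4 in analysis I, which uses the same events. The factor is about 6 in analysis II and 9--10 in analysis III. Adding the forward-backward value of $D$ to that of the muon momentum would lower the latter's requirement by only about 30\%.

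To convert these numbers into mixings, we use the yield formula of Ref.~\cite{Drewes},
\begin{equation}\label{yield}
n=\epsilon N_Z\,\Br(Z\to\nu N)\left(e^{-l_0/\lambda}-e^{-l_1/\lambda}\right),\qquad
\lambda=\frac{1-r}{2\sqrt r\,\Gamma_N}.
\end{equation}
Guided by the FCC-ee study in Ref.~\cite{AHO}, we take $N_Z=6\times10^{12}$, $l_0=0.4$ mm, $l_1=1$ m and $\epsilon=0.7$. A CEPC projection follows by changing $N_Z$. The resulting reach is shown in Table~\ref{tab2}.

\begin{table}[tb]
\centering
\begin{tabular}{l|cccc|c}
\hline
$m_N$ [GeV] & 10 & 20 & 30 & 40 & largest mass [GeV]\\
\hline
forward-backward & 120 & 72 & 103 & -- & 33\\
muon momentum & 65 & 25 & 32 & -- & 37\\
\hline
analysis I & 34 & 7.8 & 9.6 & 17 & 43\\
analysis II & 24 & 4.6 & 5.1 & 7.8 & 46\\
analysis III & 19 & 3.3 & 3.2 & 4.8 & 48\\
\hline
\end{tabular}
\caption{Estimated $5\sigma$ reach in $S_{\mu\mu}$, in units of $10^{-10}$, for displaced decays of a single Majorana neutrino. A dash means that no mixing gives enough displaced events.}
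\label{tab2}
\end{table}

At large mixing the decays become prompt, so Eq.~(\ref{yield}) has a maximum near $\lambda=l_0$. This maximum is about 7700, 980 and 160 decays at 30, 40 and 50 GeV. Needing fewer events therefore extends the mass range as well. At 40 GeV none of the earlier observables reaches $5\sigma$ with this selection, while all three of our analyses do.

If one assumes a single heavy state with no exotic decays, the lifetime comparison of Ref.~\cite{Drewes} can be included. A Dirac neutrino with $\kappa$ times the true mixing has $\kappa$ times the rate and $\kappa/2$ times the width. For $l_0\ll\lambda\ll l_1$ and known efficiency, the Poisson and exponential distributions contribute a relative entropy
\begin{equation}
(\kappa-1-\ln\kappa)+\left(\frac\kappa2-1-\ln\frac\kappa2\right)\ge\ln\frac98
\end{equation}
per visible decay, with equality at $\kappa=4/3$. Asymptotically this alone requires $n\simeq115$. The spin information is independent and adds $-\frac12\av{\ln(1-\omega^2)}\ge b_i$ per event. At 30 GeV the requirement then falls to about 74 in analysis II and 61 in analysis III. A pseudo-Dirac pair has the Dirac relation between rate and lifetime whether or not LNV occurs \cite{Drewes}, so in that case only the spin information remains.

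Equations~(\ref{main}) and (\ref{ceiling}) are exact statements about the tree-level distributions. The tables are parton-level projections and rest on three further assumptions.

First, the samples are taken to be free of background. Simulations support this for $\mu jj$ with a transverse displacement above 0.5 mm \cite{BPV}, and analysis I needs no other channel. For the other modes it is an assumption. The same study used a cautious 10 mm cut for dimuon vertices, which would cost events at our higher masses.

Second, the efficiencies are taken to be independent of the kinematics. A varying acceptance changes the likelihood ratio only by a constant, but the distribution of $T$ must then be recomputed.

Third, radiation, hadronization and resolution are neglected. An independent, azimuthally symmetric error $\delta$ in the direction of $\bh$ multiplies $\av{h^2}$ by $\av{\cos\delta}^2$. This is a 4\% reduction for $\delta_{\rm rms}=0.2$. At low masses the jets often merge in the laboratory \cite{BPV} and should be clustered in the $N$ rest frame. The 10 GeV column is the least reliable.

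\section{Summary and Conclusions}

We have shown that the charge-blind distribution of $Z\to\nu N$ events takes the form $1+\eta\,\bP\cdot\bh$. The vector $\bP$ is fixed by the beams and the displaced vertex, and $\bh$ by the visible decay products. This leads to a test of LNV with the finite-sample guarantee (\ref{main}).

Compared with the muon momentum spectrum, the test needs about three times fewer decays in the same channel. The gain rises to six when $\nu jj$ and $\mu e\nu$ are included, and to about ten with charm and tau identification. No analysis of the momenta with unpolarized beams can reach a median $5\sigma$ with 20 or fewer decays.

At $m_N=30$ GeV the estimated $5\sigma$ reach is $S_{\mu\mu}\simeq5\times10^{-10}$, or $3\times10^{-10}$ with flavor identification. The like-sign dimuon reach of Ref.~\cite{ZZ} is $7\times10^{-6}$. Most of this difference comes from the known size of the $Z$ sample, with which the muon spectrum reaches about $3\times10^{-9}$. The remaining factor of six to ten is new.

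Unlike the like-sign signal, our test relies on the chiral couplings of Eq.~(\ref{lag}). We have not treated prompt decays or the heavy masses accessible at the ILC, and a detector study is needed to confirm the projected reach.

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys. Lett. B {\bf 67} (1977) 421; R.~N.~Mohapatra and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 44} (1980) 912.
\bibitem{Banerjee} S.~Banerjee, P.~S.~B.~Dev, A.~Ibarra, T.~Mandal and M.~Mitra, \emph{Prospects of heavy neutrino searches at future lepton colliders}, arXiv:1503.05491.
\bibitem{ZZ} Y.~Zhang and B.~Zhang, \emph{A potential scenario for the Majorana neutrino detection at future lepton colliders}, arXiv:1805.09520.
\bibitem{Bharadwaj} P.~Bharadwaj, S.~Mandal, R.~Padhan and J.~W.~F.~Valle, \emph{Probing lepton number violation at FCC-ee}, arXiv:2606.09993.
\bibitem{Petcov} S.~T.~Petcov, Phys. Lett. B {\bf 139} (1984) 421.
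\bibitem{BGK} A.~Blondel, A.~de Gouv\^ea and B.~Kayser, \emph{$Z$-boson decays into Majorana or Dirac (heavy) neutrinos}, Phys. Rev. D {\bf 104} (2021) 055027, arXiv:2105.06576.
\bibitem{OP} T.~Okawa and S.~T.~Petcov, \emph{Low-scale see-saw mechanism and the Majorana nature of heavy neutrinos}, arXiv:2610.21886.
\bibitem{AHO} S.~Antusch, J.~Hajer and B.~M.~S.~Oliveira, \emph{Discovering heavy neutrino-antineutrino oscillations at the $Z$-pole}, JHEP {\bf 11} (2024) 102, arXiv:2408.01389.
\bibitem{AHO26} S.~Antusch, J.~Hajer and B.~M.~S.~Oliveira, \emph{Lepton number violation at hadron colliders via pseudo-Dirac heavy neutral leptons}, arXiv:2606.25982, reference 44 therein.
\bibitem{Drewes} M.~Drewes, \emph{Distinguishing Dirac and Majorana heavy neutrinos at lepton colliders}, PoS ICHEP2022 (2022) 608, arXiv:2210.17110.
\bibitem{JK} M.~Je\.zabek and J.~H.~K\"uhn, Nucl. Phys. B {\bf 320} (1989) 20.
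\bibitem{Tweedie} B.~Tweedie, \emph{Better hadronic top quark polarimetry}, arXiv:1401.3021.
\bibitem{Dong} Z.~Dong et al., \emph{Analytical insights on hadronic top quark polarimetry}, arXiv:2407.07147.
\bibitem{Wprime} \emph{Jet substructure analysis for distinguishing left- and right-handed couplings of heavy neutrino in $W'$ decay at the HL-LHC}, arXiv:2411.14910.
\bibitem{Davier} M.~Davier, L.~Duflot, F.~Le Diberder and A.~Roug\'e, Phys. Lett. B {\bf 306} (1993) 411.
\bibitem{BdGK} A.~B.~Balantekin, A.~de Gouv\^ea and B.~Kayser, \emph{Addressing the Majorana vs.\ Dirac question with neutrino decays}, arXiv:1808.10518.
\bibitem{dGFKK} A.~de Gouv\^ea, P.~J.~Fox, B.~Kayser and K.~J.~Kelly, \emph{Characterizing heavy neutral fermions via their decays}, arXiv:2109.10358.
\bibitem{Bondarenko} K.~Bondarenko, A.~Boyarsky, D.~Gorbunov and O.~Ruchayskiy, \emph{Phenomenology of GeV-scale heavy neutral leptons}, JHEP {\bf 11} (2018) 032, arXiv:1805.08567.
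\bibitem{Kailath} T.~Kailath, IEEE Trans. Commun. Technol. {\bf 15} (1967) 52.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley (2006).
\bibitem{Cowan} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, \emph{Asymptotic formulae for likelihood-based tests of new physics}, arXiv:1007.1727.
\bibitem{BPV} L.~Bellagamba, G.~Polesello and N.~Valle, \emph{Searches for heavy neutral leptons at FCC-ee in final states including a muon}, arXiv:2503.19464.
\end{thebibliography}

\end{document}
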